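\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\der}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\title{Log-normal Intermittency in Scaling Limits of\\ Stochastic Transport Equations on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A passive scalar stirred by small-scale transport noise converges to the solution of a heat equation, but its gradient does not converge strongly. We determine the limiting distribution of the gradient on any closed Riemannian manifold of dimension $d\geq2$, for noises in which no octave of the spectrum dominates. These include log-correlated noise and the Kraichnan model as its roughness exponent tends to zero. Seen at finer and finer scales, the gradient is driven by a Brownian motion on $SL(d)$. As a consequence, the dissipation averaged over a small ball is asymptotically log-normal with an explicit variance, the multipliers between successive scales are independent, and the increments satisfy refined similarity. This derives from the equation of motion, in this limit, the laws proposed by Kolmogorov and Obukhov in 1962. The results hold at every P\'eclet number, describe the empirical distribution of a single realization, and extend to the vorticity of the 2D Navier--Stokes equations with transport noise.
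\end{abstract}

\section{Introduction}
\subsection{Background and Motivation}

The concentration of a dye with molecular diffusivity $\kappa$ in a rapidly fluctuating incompressible flow is modelled by
\begin{equation}\label{eq-intro}
\der u=\kappa\Delta u\,\der t+\circ\,\der W\cdot\nabla u,
\end{equation}
where $W$ is a divergence-free Gaussian vector field that is Brownian in time \cite{Kra}. Suppose that the covariance of $W$ at a point is kept fixed while its covariance operator tends to zero. Then $u$ converges to the solution $\bar u$ of a heat equation with a larger diffusivity. This was proved on the torus by Galeati \cite{Gal}, quantified by Flandoli, Galeati and Luo \cite{FGL}, and extended to closed manifolds by Huang \cite{Hua}. The Gaussian fluctuations around $\bar u$ are studied in \cite{GL}. We choose the unit of time so that $\partial_t\bar u=\Delta\bar u$. The number $1/\kappa$ is then the ratio of total to molecular diffusivity, and plays the role of a P\'eclet number.

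These theorems describe the large scales. The energy that $\bar u$ loses is in fact dissipated at small scales, at the rate
\[
\varepsilon=\kappa|\nabla u|^2 .
\]
The energy balance shows that $\varepsilon$ has asymptotically the same total mass as $|\nabla\bar u|^2$, but it does not say how this mass is distributed.

That distribution is the subject of the theory of intermittency. Kolmogorov \cite{Kol} and Obukhov \cite{Obu} proposed that the average $\varepsilon_r$ of the turbulent energy dissipation over a ball of radius $r$ is log-normal, and that the variance of $\log\varepsilon_r$ grows like a multiple of $\log(1/r)$. They also proposed that increments at distance $r$, once normalized by a power of $\varepsilon_r$, do not depend on $\varepsilon_r$. This is called refined similarity. Both statements were put forward as hypotheses.

The standard test of such ideas is the Kraichnan model, in which the velocity increments at distance $r$ have variance of order $r^\xi$. Formal perturbation theory \cite{GK,BGK} predicts that the moment of even order $n$ of the scalar increments scales like $r^{\zeta_n}$, with
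\begin{equation}\label{eq-GK}
\zeta_n=\frac{n(2-\xi)}{2}-\frac{n(n-2)}{2(d+2)}\,\xi+O(\xi^2).
\end{equation}
The quadratic dependence on $n$ is what a log-normal law would give; see \cite{CF} for the analogous computation at large $d$. The rigorous results on anomalous dissipation and regularization in this model, such as \cite{LJR,Row,GGM}, rest on second moments and do not identify a distribution. In this paper we prove the log-normal law and refined similarity in the scaling limit above, for noises that are spread over many scales. We know of no earlier derivation of these laws from \eqref{eq-intro}.

The closest earlier work concerns a time-independent drift on Euclidean space with a log-correlated stream function. Chatzigeorgiou, Morfe, Otto and Wang \cite{CMOW} homogenize that problem scale by scale. Morfe, Otto and Wagner \cite{MOW} relate the Jacobian of the averaged Lagrangian map to a geometric Brownian motion on $SL(d)$ and deduce intermittency. The diffusion that appears below is theirs up to conventions, and so is the idea of building a gradient one band of scales at a time. Other iterated homogenization schemes are developed in \cite{AV,ABK}. Log-normal limits and equations in a logarithmic scale variable are also known for the two-dimensional stochastic heat equation at weak coupling \cite{CSZ,DG}.

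Our setting has a difficulty of its own. For noise that is white in time, the large scales sweep a small eddy through its own diameter within its lifetime, so they cannot be treated as a perturbation. We therefore construct the corrector along the stochastic flow of the large scales. On the other hand, averaging over the small scales is exact, which gives a martingale in the scale variable.

\subsection{Main results and structure of the paper}

Let $\M$ be a closed connected Riemannian manifold of dimension $d\geq2$. We take noises whose amplitude at frequency $q$ is a non-increasing function $\Theta(q)$. Let $D(R)$ be $\kappa$ plus the eddy diffusivity due to the frequencies above $R$, so that $D$ decreases from $1$ to $\kappa$. Our assumption on the scaling is
\[
\sup_{q\geq0}\,(1+q)^d\,\Theta(q)^2\longrightarrow0 .
\]
The convergence to the heat equation needs $\sup\Theta\to0$. The stronger condition above says that each octave carries a vanishing share of the diffusivity. We measure a length $r$ by its \emph{depth}
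\[
\tau=\log\frac{1}{D(1/r)} .
\]

We prove that the gradient of $u$, resolved down to depth $\tau$, is asymptotically distributed like $\mathsf M_\tau\nabla\bar u$, jointly at all depths (Theorem \ref{thm-cascade}). Here $\mathsf M$ is an explicit Brownian motion on $SL(d)$, which depends neither on the spectrum of the noise nor on the geometry.

When $\kappa$ has a positive limit, we deduce (Theorem \ref{thm-K62}) that
\begin{equation}\label{eq-intro-main}
\varepsilon_r\ \Longrightarrow\ |\nabla\bar u|^2\exp\Big(\frac{2}{\sqrt{d+2}}\,\beta_\tau-\frac{2\tau}{d+2}\Big),
\end{equation}
jointly at all depths, where $\beta$ is a standard Brownian motion. In particular, the pointwise dissipation is asymptotically $|\nabla\bar u|^2$ times a log-normal variable of mean one, whose logarithm has variance $\frac{4}{d+2}\log(1/\kappa)$. The increment of $u$ over a distance $r$, divided by $r(\varepsilon_r/D(1/r))^{1/2}$, is asymptotically independent of $\beta$. The convergence is that of the empirical distribution over space and time, in probability, so it holds for a single typical realization of the noise. The same laws hold for the enstrophy dissipation of the 2D Navier--Stokes equations with transport noise (Corollary \ref{cor-NS}).

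For the Kraichnan model with $\xi\to0$ we also treat the inertial range, where $\kappa\to0$ at an arbitrary rate (Theorem \ref{thm-inertial}). At lengths $r=e^{-\tau/\xi}$, the filtered dissipation $r^\xi|\nabla e^{r^2\Delta}u|^2$ is asymptotically log-normal, with logarithmic variance
\[
\frac{4\xi}{d+2}\,\log\frac1r .
\]
The moments of the limit law reproduce \eqref{eq-GK}. Our theorems concern distributions: we do not prove that moments of order higher than two converge. We make no claim for fixed $\xi$, or for noises concentrated at a single scale.

\paragraph{Structure of the paper.}
Section 2 contains a local Weyl law and the limiting diffusion. In Section 3 we condition the equation on the large scales and prove regularity estimates for the result. The main theorems are stated and proved in Section 4.

\section{Preliminaries}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\M)$, and we identify vectors with covectors using the metric $g$. The time $T>0$ is fixed, and
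\[
\tn{Y}^2=\E\int_0^T\|Y_t\|^2\,\der t .
\]
For a vector field $X$, let $\Gamma_X$ be the endomorphism given by $(\Gamma_Xp)_i=(\nabla_iX)\cdot p$.

\subsection{The local Weyl law for divergence-free fields}

On vector fields, $\Delta\leq0$ is the Hodge Laplacian. Let $\{e_k\}$ be an orthonormal basis of the divergence-free fields in $L^2$, with $\Delta e_k=-q_k^2e_k$ and $q_k\geq0$. Define a measure on $[0,\infty)$ and a tensor by
\begin{gather}
\mu(\der q)=\frac{(d-1)|\mathbb S^{d-1}|}{2d\,(2\pi)^d}\,q^{d-1}\der q,\notag\\
\T_{ia,jb}=\frac{(d+1)\delta_{ij}\delta_{ab}-\delta_{ia}\delta_{jb}-\delta_{ib}\delta_{ja}}{(d-1)(d+2)} .\label{eq-T}
\end{gather}
The tensor $\T$ is the average of $\frac{d}{d-1}n_in_j(\delta_{ab}-n_an_b)$ over unit vectors $n$. It is invariant under isometries, and it is the covariance of a random matrix with entries indexed by $(i,a)$. Put $E^0_k=e_k\otimes e_k$, $E^1_k=\Gamma_{e_k}\otimes\Gamma_{e_k}$, $\T^0=\Id$ and $\T^1=\T$.

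\begin{lma}\label{lma-weyl}
The following bounds hold uniformly on $\M$.
\begin{enumerate}
\item For $\rho\geq1$ and $0\leq i\leq3$, we have $\sum_{q_k\leq\rho}|\nabla^ie_k|^2\leq C\rho^{d+2i}$.
\item There is a non-increasing function $\gamma:[1,\infty)\to[0,\infty)$, tending to zero, such that for $i\in\{0,1\}$, $1\leq R<R'\leq\infty$ and every non-increasing $h\geq0$ for which the right-hand side is finite,
\[
\Big|\sum_{R<q_k\leq R'}h(q_k)E^i_k-2\T^i\int_R^{R'}h\,q^{2i}\,\der\mu\Big|
\leq\gamma(R)\Big(h(R)R^{d+2i}+\int_R^{R'}h\,q^{2i}\,\der\mu\Big).
\]
\end{enumerate}
\end{lma}

\begin{proof}
We use the small-time expansion of the heat kernel of the Hodge Laplacian, which may be differentiated in space \cite[Theorem 2.30]{BGV}. It gives $\sum_ke^{-tq_k^2}|\nabla^ie_k|^2\leq Ct^{-d/2-i}$ for $t\leq1$. Taking $t=\rho^{-2}$ proves the first claim.

The sum $\sum_kq_k^2e^{-tq_k^2}E^i_k$ is the diagonal value of $\nabla^i_x\nabla^i_y$ applied to the kernel of $\mathbf d^*\mathbf d\,e^{t\Delta}$. By the expansion, it equals its Euclidean value up to $o(t^{-d/2-i-1})$, uniformly on $\M$. We compute the Euclidean value by Fourier transform and integrate in time from $t$ to $1$, as is done for $i=0$ in \cite[Section 2.4]{Hua}. The result is
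\[
\sum_ke^{-tq_k^2}E^i_k=2\T^i\int_0^\infty e^{-tq^2}q^{2i}\,\der\mu+o(t^{-d/2-i}).
\]
The tensors $E_k^i$ are non-negative quadratic forms. Evaluate them on any sequence of unit tensors, at any sequence of points, and apply the continuity theorem for Laplace transforms to the measures rescaled by $\rho\to\infty$. After polarization, this gives
\[
\sum_{q_k\leq\rho}E^i_k=2\T^i\int_0^\rho q^{2i}\,\der\mu+o(\rho^{d+2i})
\]
uniformly on $\M$. The second claim follows when $h$ is the indicator of an interval starting at $0$. Every non-increasing $h\geq 0$ is a mixture of such indicators.
\end{proof}

\subsection{A Brownian motion on the special linear group}

Let $\mathsf B$ be a $d\times d$ matrix-valued Brownian motion with $\langle\mathsf B_{ia},\mathsf B_{jb}\rangle_\tau=\tau\,\T_{ia,jb}$. Let $\mathsf M$ solve the It\^o equation
\begin{equation}\label{eq-M}
\der\mathsf M_\tau=\der\mathsf B_\tau\,\mathsf M_\tau,\qquad\mathsf M_0=\Id .
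\end{equation}
By \eqref{eq-T}, the matrix $\mathsf B$ is traceless and the It\^o--Stratonovich corrector in \eqref{eq-M} vanishes. Hence $\mathsf M_\tau\in SL(d)$. The law of $\mathsf M$ is invariant under orthogonal conjugation, so it is well defined on each tangent space. We write $\mathbf E$ for expectation with respect to such auxiliary variables.

\begin{lma}\label{lma-polar}
For $p\neq0$ we have $\mathsf M_\tau p=e^{\tau/2}|p|\,\mathcal E_\tau^{1/2}\,\mathsf n_\tau$, where
\[
\mathcal E_\tau=\exp\Big(\frac{2}{\sqrt{d+2}}\,\beta_\tau-\frac{2\tau}{d+2}\Big).
\]
Here $\beta$ is a standard Brownian motion, and $\mathsf n$ is an independent Brownian motion on the unit sphere, started at $p/|p|$, with generator $\frac{d+1}{2(d-1)(d+2)}\Delta_{\mathbb S^{d-1}}$.
\end{lma}

\begin{proof}
By \eqref{eq-T}, the vector $\der\mathsf B\,p$ has covariance $\frac{(d+1)|p|^2\Id-2p\otimes p}{(d-1)(d+2)}\der\tau$. In polar coordinates, with radius $\varrho$, the generator of $\mathsf M_\tau p$ is therefore
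\[
\frac{\varrho^2\partial_\varrho^2+(d+1)\varrho\,\partial_\varrho}{2(d+2)}+\frac{d+1}{2(d-1)(d+2)}\Delta_{\mathbb S^{d-1}} .
\]
The variables separate, and $\log\varrho^2$ is a Brownian motion with variance $\frac4{d+2}$ and drift $1-\frac{2}{d+2}$.
\end{proof}

In particular, $\mathbf E|\mathsf M_\tau p|^n=|p|^n\exp\big(\frac{n\tau}2+\frac{n(n-2)\tau}{2(d+2)}\big)$. For $\tau=\xi\log(1/r)$ this agrees with \eqref{eq-GK}.

\section{Stochastic transport equations}

\subsection{Assumptions on the noises}

Let $\kappa>0$, and let $\Theta:[0,\infty)\to[0,\infty)$ be non-increasing. With independent Brownian motions $B^k$, set
\[
X_k=\Theta(q_k)e_k,\qquad\Gamma_k=\Gamma_{X_k},\qquad W=\sum_kX_kB^k .
\]
We define
\[
D(R)=\kappa+\int_R^\infty\Theta^2\,\der\mu,\qquad\omega=\sup_{q\geq0}\,(1+q)^d\Theta(q)^2,
\]
and we assume $D(0)=1$ and $\omega\leq1$.

For $\rho\geq1$ put $m_\rho=\rho^d\Theta(\rho)^2$. By monotonicity, $m_\rho\leq C\int_{\rho/2}^\rho\Theta^2\der\mu$. Together with Lemma \ref{lma-weyl}, this gives, for $R\geq1$ and $0\leq i\leq 3$,
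\begin{equation}\label{eq-dyadic}
\sum_{\rho<q_k\leq2\rho}|\nabla^iX_k|^2\leq Cm_\rho\rho^{2i},\qquad m_\rho\leq\omega,\qquad\sum_{n\geq0}m_{2^nR}\leq C .
\end{equation}
Summing over octaves and adding the modes with $q_k\leq1$, we get
\begin{equation}\label{eq-low}
\sum_k|X_k|^2\leq C,\qquad\sum_{q_k\leq R}|\nabla^iX_k|^2\leq C\omega R^{2i}\quad(1\leq i\leq3).
\end{equation}

The diffusion matrices that we need are
\[
a=\kappa\Id+\frac12\sum_kX_k\otimes X_k,\qquad a_R=\kappa\Id+\frac12\sum_{q_k>R}X_k\otimes X_k,\qquad a_\infty=\kappa\Id .
\]
Apply the second part of Lemma \ref{lma-weyl} above a frequency $\rho$, and the first part below it. This yields
\begin{equation}\label{eq-iso}
\|a-\Id\|_{L^\infty}+\sup_{R\geq 0}\|a_R-D(R)\Id\|_{L^\infty}\leq C\inf_{\rho\geq1}\big(\gamma(\rho)+\omega\rho^d\big).
\end{equation}
The right-hand side tends to zero with $\omega$.

\subsection{Formulation and conditioning on the large scales}

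Let $\varphi\in L^2(\M)$, and let $F\in L^2([0,T]\times\M)$ be a vector field. Both are deterministic. We consider \eqref{eq-intro} with the additional forcing $\nabla\cdot F$, written in It\^o form:
\begin{equation}\label{eq-spde}
\der u=\nabla\cdot(a\nabla u+F)\,\der t+\der W\cdot\nabla u,\qquad u_0=\varphi .
\end{equation}
The equation is coercive, so it has a unique adapted solution in $L^2(\Omega\times[0,T];H^1)$ with continuous paths in $L^2$ \cite{RL}. The limit equation is
\begin{equation}\label{eq-heat}
\partial_t\bar u=\Delta\bar u+\nabla\cdot F,\qquad\bar u_0=\varphi .
\end{equation}

Let $\G_R$ be the $\sigma$-algebra generated by the whole paths of the $B^k$ with $q_k\leq R$. Let $W_{\leq R}$ be the corresponding part of $W$, and put
\[
u^R=\E[u\,|\,\G_R],\qquad u^\infty=u .
\]
Conditioning \eqref{eq-spde} removes the stochastic integrals against the other modes, as in the filtering of \cite{LJR}. Therefore
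\begin{align}
\der u^R&=\nabla\cdot(a\nabla u^R+F)\,\der t+\der W_{\leq R}\cdot\nabla u^R\label{eq-uR}\\
&=\nabla\cdot(a_R\nabla u^R+F)\,\der t+\circ\,\der W_{\leq R}\cdot\nabla u^R .\notag
\end{align}

\begin{lma}\label{lma-energy}
Let $R\leq\infty$, and suppose that $a_R\geq c\,\Id$ with $c>0$. If $Y$ and $h_k$ are adapted and
\[
\der z=\nabla\cdot(a\nabla z+Y)\,\der t+\der W_{\leq R}\cdot\nabla z+\sum_kh_k\,\der B^k,
\]
then
\[
\sup_{t\leq T}\E\|z_t\|^2+\tn{\nabla z}^2\leq C_c\Big(\|z_0\|^2+\tn Y^2+\sum_k\tn{h_k}^2\Big).
\]
\end{lma}

\begin{proof}
By It\^o's formula,
\[
\frac{\der}{\der t}\E\|z\|^2=\E\Big[-2(a_R\nabla z+Y,\nabla z)+2\sum_{q_k\leq R}(X_k\cdot\nabla z,h_k)+\sum_k\|h_k\|^2\Big].
\]
Use Young's inequality and the first bound in \eqref{eq-low}.
\end{proof}

We apply the lemma to $u^R$, to $u^{R'}-u^R$ and to $u^R-\bar u$. If $R\leq R'\leq\infty$ and $a_{R'}\geq c\,\Id$, we obtain
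\begin{equation}\label{eq-basic}
\begin{gathered}
\tn{\nabla u^R}\leq C,\qquad\tn{\nabla(u^{R'}-u^R)}^2\leq C\|a_R-a_{R'}\|_{L^\infty},\\
\tn{\nabla(u^R-\bar u)}^2\leq C\big(\|a-a_R\|_{L^\infty}+\|a-\Id\|^2_{L^\infty}\big).
\end{gathered}
\end{equation}
The constants depend on $c$ and on the $L^2$ norms of the data, but not on $\kappa$.

\subsection{Regularity of the large scales}\label{s-regularity}

In this subsection $\varphi$ and $F$ are smooth, $1\leq R<\infty$ and $D\in[c,1]$. Constants may depend on $c$, $T$ and the data. Let $\hat u$ solve
\begin{equation}\label{eq-hat}
\der\hat u=(D\Delta\hat u+\nabla\cdot F)\,\der t+\circ\,\der W_{\leq R}\cdot\nabla\hat u,\qquad\hat u_0=\varphi,
\end{equation}
and put $G=\nabla\hat u$. The noise has finitely many smooth modes, so $\hat u$ is smooth in space and its Sobolev norms have finite second moments \cite{RL}. The energy estimate gives $\tn G\leq C$. If $a_R\geq c\,\Id$, Lemma \ref{lma-energy} also gives
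\begin{equation}\label{eq-hat-close}
\tn{\nabla u^R-G}\leq C\|a_R-D\Id\|_{L^\infty}.
\end{equation}

The frequency at which $G$ varies is controlled by
\[
\Lambda=\big(1+\sqrt\omega\,R^2\big)^{1/2}.
\]
It is much smaller than $R$ when $\omega$ is small and $R$ is large. This is where the absence of a dominant octave enters.

\begin{lma}\label{lma-slow}
We have $\tn{\nabla G}\leq C\Lambda$ and $\tn{\nabla^2G}\leq C\Lambda R$.
\end{lma}

\begin{proof}
All sums are over $q_k\leq R$. The operators $T_k=X_k\cdot\nabla$ are skew-adjoint. Hence, for a symmetric differential operator $P$,
\[
\frac{\der}{\der t}\E(\hat u,P\hat u)=2\E(D\Delta\hat u+\nabla\cdot F,P\hat u)+\frac12\sum_k\E\big(\hat u,[T_k,[T_k,P]]\hat u\big).
\]
The Lie derivatives $L_{X_k}$ commute with the divergence. Put $b_k=L_{X_k}g^{-1}$ and $b=\sum_kL_{X_k}b_k$. Then
\[
[T_k,\Delta]=\nabla\cdot(b_k\nabla),\qquad\sum_k[T_k,[T_k,\Delta]]=\nabla\cdot(b\nabla).
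\]
By \eqref{eq-low} and the Cauchy--Schwarz inequality,
\[
\sum_k|b_k|^2+|b|\leq C\Lambda^2,\qquad|\nabla b|\leq C\Lambda^2R,\qquad\sum_k|\nabla b_k|^2\leq C\Lambda^2R^2 .
\]
For $P=-\Delta$, the commutator term is at most $C\Lambda^2\E\|G\|^2$. Integrating in time gives $\tn{\Delta\hat u}\leq C\Lambda$. For $P=\Delta^2$, it is the expectation of
\[
\sum_k\|\nabla\cdot(b_kG)\|^2+\big(\Delta\hat u,\nabla\cdot(bG)\big)\leq C\Lambda^2\big(\|\nabla G\|^2+R^2\|G\|^2\big).
\]
By elliptic regularity, the first bound gives $\tn{\nabla G}\leq C\Lambda$. The second then gives $\tn{\nabla\Delta\hat u}\leq C\Lambda R$, since $\Lambda^2\leq2R^2$. Elliptic regularity completes the proof.
\end{proof}

Let $\phi_{s,t}$ be the flow of $\der\phi=-\circ\der W_{\leq R}(\phi)$. It consists of smooth volume-preserving diffeomorphisms \cite{Kun}. Let $J_{s,t}(y)$ be its differential at $y$, and let $O_{s,t}(y)$ be the stochastic parallel transport along the trajectory of $y$. Both map $T_y\M$ to $T_{\phi_{s,t}(y)}\M$, and both are independent of the noise before time $s$. We write $J^{-\top}$ for the inverse of the adjoint of $J$.

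\begin{lma}\label{lma-flow}
With $t=s+\ell$, we have
\begin{gather}
\sup_y\E\big(|J_{s,t}-O_{s,t}|^2+|J_{s,t}^{-\top}-O_{s,t}|^2\big)\leq C\Lambda^2\ell\,e^{C\Lambda^2\ell},\label{eq-J}\\
\int_0^{T-\ell}\E\big\|O_{s,t}^{-1}\,G_t\circ\phi_{s,t}-G_s\big\|^2\,\der s\leq C(\Lambda^2\ell+\Lambda^2R^2\ell^2).\label{eq-time}
\end{gather}
\end{lma}

\begin{proof}
Put $\tilde\Gamma_k=O^{-1}(\Gamma_k\circ\phi)\,O$. The matrix $Z=O^{-1}J^{-\top}$ starts from $\Id$ and solves $\der Z=\sum_k\tilde\Gamma_kZ\circ\der B^k$. The matrix $O^{-1}J$ solves the same equation with $-\tilde\Gamma_k^\top$ in place of $\tilde\Gamma_k$. In It\^o form, the drift coefficient and the squared diffusion coefficient are both bounded by
\[
C\sum_{q_k\leq R}\big(|\nabla X_k|^2+|X_k||\nabla^2X_k|\big)\leq C\Lambda^2 .
\]
Gronwall's lemma gives \eqref{eq-J}.

We have $\nabla(X_k\cdot G)=\nabla_{X_k}G+\Gamma_kG$. Hence the process $Z_t=O_{s,t}^{-1}G_t\circ\phi_{s,t}$ solves
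\[
\der Z=\sum_k\tilde\Gamma_kZ\circ\der B^k+O^{-1}Y\circ\phi\,\der t,\qquad Y=\nabla(D\Delta\hat u+\nabla\cdot F).
\]
Since $\|Z_t\|=\|G_t\|$, it follows that
\[
\E\|Z_t-Z_s\|^2\leq C\int_s^t\E\big(\ell\|Y_{t'}\|^2+(\Lambda^2+\Lambda^4\ell)\|G_{t'}\|^2\big)\,\der t' .
\]
Integrate in $s$, and use the bound $\tn Y\leq C\Lambda R$ from Lemma \ref{lma-slow}.
\end{proof}

\section{Scaling limits}

\subsection{Assumptions on the scaling of noises}

We now consider a sequence $(\Theta_N,\kappa_N)$ as in Section 3. The data $\varphi$ and $F$ do not depend on $N$. Limits are taken as $N\to\infty$, and we usually omit the index $N$.

\begin{defn}
The sequence is a \emph{multiscale scaling} if $\omega_N\to0$ and $\kappa_N\to\kappa_\infty\in[0,1)$. A sequence of finite frequencies $R=R_N$ \emph{has depth} $\tau\in[0,\infty)$ if $R_N\to\infty$ and $D_N(R_N)\to e^{-\tau}$. In this case we also say that the length $r=1/R$ has depth $\tau$.
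\end{defn}

We assume a multiscale scaling from now on. The function $D_N$ is continuous, decreases from $1$ to $\kappa_N$, and tends to $1$ at every fixed frequency. Hence every finite $\tau\in[0,\log(1/\kappa_\infty)]$ is the depth of some sequence. If $R$ has depth $\tau$, then by \eqref{eq-iso}
\begin{equation}\label{eq-depth}
\|a_R-e^{-\tau}\Id\|_{L^\infty}\to0,\qquad\Lambda/R\to0 .
\end{equation}

\subsection{Examples of multiscale scalings}

In both examples, the constant $Z_N$ is determined by $D_N(0)=1$.

\paragraph{The Kraichnan model.}
Let $\Theta_N(q)^2=Z_N\max(1,q)^{-d-\xi}$ with $\xi=\xi_N\to0$. Then $\omega_N=O(\xi)$, and
\[
D_N(R)=\kappa_N+(1-\kappa_N)\frac{d}{d+\xi}\,R^{-\xi}\qquad(R\geq1).
\]
If $\kappa_\infty=0$, the length $e^{-\tau/\xi}$ has depth $\tau$ for every $\tau>0$.

\paragraph{Log-correlated noise.}
Let $\Theta_N(q)^2=Z_N\max(1,q)^{-d}\,1_{q\leq N}$. On the two-dimensional torus, this is the spectrum used in \cite{FL}. We have $\omega_N=O(1/\log N)$. For $0<\alpha<1$, the frequency $N^\alpha$ has depth $-\log(1-(1-\kappa_\infty)\alpha)$.

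\subsection{One step of the cascade}\label{s-step}

In this subsection the data are smooth. Fix a depth $\tau_*$, and let $R$ and $R'$ have depths $\tau<\tau+\eta\leq\tau_*$. Constants may depend on $\tau_*$, but not on $N$, $\tau$ or $\eta$. We use the objects $G,\phi,J,O$ of Section \ref{s-regularity} with $D=e^{-\tau}$. Let
\[
\K=\{k:R<q_k\leq R'\},\qquad\K_\rho=\{k\in\K:\rho<q_k\leq2\rho\},
\]
where $\rho$ runs over $R,2R,4R,\dots$. By \eqref{eq-hat-close} and \eqref{eq-depth},
\begin{equation}\label{eq-step-basic}
\tn{\nabla u^R-G}\to0,\qquad\|a_R-a_{R'}\|_{L^\infty}\leq\eta+o(1).
\end{equation}

The $B^k$ with $k\in\K$ remain Brownian motions when the filtration is enlarged by $\G_R$. For $\G_R$-measurable tensors $Y_k(s,t,y)$ based at $\phi_{s,t}(y)$, we can therefore define
\[
\I[Y_k](t,x)=\sum_{k\in\K}\int_0^te^{-Dq_k^2(t-s)}\,Y_k\big(s,t,\phi_{s,t}^{-1}(x)\big)\,\der B^k_s .
\]
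Since the flow preserves volume,
\begin{equation}\label{eq-isometry}
\tn{\I[Y_k]}^2=\sum_{k\in\K}\int_0^T\!\!\int_0^te^{-2Dq_k^2(t-s)}\,\E\|Y_k(s,t)\|^2\,\der s\,\der t .
\end{equation}
The effect of the band $\K$ on the gradient will be multiplication by $\Id+H$, where
\[
H=\I\big[O\,\Gamma_k\,O^{-1}\big].
\]

\begin{lma}\label{lma-H}
Conditionally on $\G_R$, the field $H(t,\cdot)$ is centered Gaussian and has the following properties.
\begin{enumerate}
\item The covariance of $H(t,x)$ is bounded by $C\eta+o(1)$, uniformly in $(t,x)$. For each $t>0$, it converges to $(1-e^{-\eta})\T$ uniformly in $x$. The error bounds are deterministic.
\item Let $\Phi(x,\cdot)$ be $\G_R$-measurable functions on $\mathrm{End}(T_x\M)$ that are Lipschitz or polynomial. Then
\[
\Var\Big(\int_\M\Phi(x,H(t,x))\,\der x\,\Big|\,\G_R\Big)\leq C\omega R^{-d}\int_\M\E\big[|\nabla_H\Phi(x,H(t,x))|^2\,\big|\,\G_R\big]\der x .
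\]
\end{enumerate}
\end{lma}

\begin{proof}
The conditional covariance of $H(t,x)$ is
\[
\int_0^t\sum_{k\in\K}e^{-2Dq_k^2\ell}\,(O\,\Gamma_kO^{-1})^{\otimes2}\,\der\ell,
\]
where the integrand is evaluated at the times $(t-\ell,t)$ and the point $\phi_{t-\ell,t}^{-1}(x)$. For each $\ell$, apply Lemma \ref{lma-weyl} with $h(q)=\Theta(q)^2e^{-2Dq^2\ell}$. The errors integrate to at most $C\gamma(R)(m_R+1)$, which tends to zero. Since $\T$ is invariant under the isometries $O$, the main terms integrate to
\[
\frac{\T}{D}\int_R^{R'}\big(1-e^{-2Dq^2t}\big)\Theta^2\,\der\mu .
\]
The first claim follows because $\int_R^{R'}\Theta^2\der\mu\to D(1-e^{-\eta})$.

The Weitzenb\"ock formula gives $\|\nabla\sum_{k\in\K_\rho}c_ke_k\|^2\leq C\rho^2\sum c_k^2$. By duality, every field of endomorphisms $Y$ satisfies
\[
\sum_{k\in\K_\rho}(\Gamma_k,Y)^2\leq C\Theta(\rho)^2\rho^2\|Y\|^2 .
\]
The map $Y\mapsto O^{-1}(Y\circ\phi)O$ preserves the $L^2$ norm. Hence
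\[
\Var\big((H(t,\cdot),Y)\,\big|\,\G_R\big)\leq C\sum_\rho\Theta(\rho)^2\rho^2\int_0^\infty e^{-2D\rho^2\ell}\der\ell\;\|Y\|^2\leq C\omega R^{-d}\|Y\|^2 .
\]
This bounds the norm of the conditional covariance operator of $H(t,\cdot)$ on $L^2$. The second claim is now the Gaussian Poincar\'e inequality.
\end{proof}

The next proposition is the main estimate of the paper.

\begin{prop}\label{prop-step}
There is a $\G_{R'}$-measurable function $\tilde w(t,x)$, with $\E[\tilde w\,|\,\G_R]=0$, such that
\begin{gather}
\tn{\tilde w}^2\leq C\omega R^{-2},\label{eq-step1}\\
\tn{\nabla\tilde w-H\nabla u^R}\to0,\label{eq-step2}\\
\tn{\nabla(u^{R'}-u^R-\tilde w)}^2\leq C\eta^2+o(1).\label{eq-step3}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: the corrector.} For $k\in\K$, define
\[
f_k=-q_k^{-2}\,\nabla\cdot(\Gamma_kG),\qquad\zeta_k=\nabla f_k-\Gamma_kG,\qquad\tilde w=\I[f_k(s)] .
\]
By the Weitzenb\"ock formula, $\nabla^i\nabla_iX_k=-q_k^2X_k+\Ric X_k$. Therefore
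\[
f_k=X_k\cdot G-q_k^{-2}\big(\Ric(X_k,G)+\nabla X_k:\nabla G\big).
\]
Differentiating this identity, we find
\[
|\zeta_k|\leq C|X_k||\nabla G|+Cq_k^{-2}\big((|X_k|+|\nabla X_k|)|G|+|\nabla^2X_k||\nabla G|+|\nabla X_k||\nabla^2G|\big).
\]
By \eqref{eq-dyadic} and Lemma \ref{lma-slow},
\begin{equation}\label{eq-fk}
\sum_{k\in\K_\rho}\tn{f_k-X_k\cdot G}^2\leq Cm_\rho\frac{\Lambda^2}{R^2},\qquad\sum_{k\in\K_\rho}\tn{\zeta_k}^2\leq Cm_\rho\Lambda^2 .
\end{equation}
In particular, $\sum_{k\in\K_\rho}\tn{f_k}^2\leq Cm_\rho$. Then \eqref{eq-isometry} gives $\tn{\tilde w}^2\leq C\sum_\rho m_\rho\rho^{-2}$, which proves \eqref{eq-step1}.

\emph{Step 2: its gradient.} Consider the four vector fields
\begin{align*}
V_0&=\I[O\,\Gamma_kG_s],&\nabla\tilde w&=\I\big[J^{-\top}(\Gamma_kG_s+\zeta_k(s))\big],\\
V&=\I[J\,\Gamma_kG_s],&HG&=\I\big[O\,\Gamma_k\,O^{-1}G_t\circ\phi_{s,t}\big].
\end{align*}
We claim that each of them is within $C\Lambda/R$ of $V_0$ in the norm $\tn\cdot$.

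The pair $(J_{s,t},O_{s,t})$ is independent of $G_s$ and $\zeta_k(s)$. For large $N$, the exponent in \eqref{eq-J} satisfies $C\Lambda^2\leq DR^2$. Using \eqref{eq-isometry}, \eqref{eq-dyadic}, \eqref{eq-J} and \eqref{eq-fk}, we get
\[
\tn{V-V_0}^2+\tn{\nabla\tilde w-V_0}^2\leq C\sum_\rho m_\rho\int_0^\infty e^{-D\rho^2\ell}\big(\rho^2\Lambda^2\ell+\Lambda^2\big)\der\ell\leq C\frac{\Lambda^2}{R^2}.
\]
Using \eqref{eq-time} in place of \eqref{eq-J}, we get
\[
\tn{HG-V_0}^2\leq C\sum_\rho m_\rho\rho^2\int_0^\infty e^{-2D\rho^2\ell}\big(\Lambda^2\ell+\Lambda^2R^2\ell^2\big)\der\ell\leq C\frac{\Lambda^2}{R^2}.
\]
This proves the claim.

The fields $G$ and $\nabla u^R$ are $\G_R$-measurable. By Lemma \ref{lma-H} and \eqref{eq-step-basic}, we have $\tn{H(G-\nabla u^R)}\to0$ and $\tn{HG}\leq C$. This proves \eqref{eq-step2}. Together with \eqref{eq-depth}, it also shows that
\begin{equation}\label{eq-Y}
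Y:=a_R\nabla\tilde w-DV\qquad\text{satisfies}\qquad\tn Y\to0 .
\end{equation}

\emph{Step 3: its equation.} The $k$-th summand of $\tilde w$ is $\tilde w_k(t)=\chi_k(t)\circ\phi_{0,t}^{-1}$, where
\[
\chi_k(t)=\int_0^te^{-Dq_k^2(t-s)}\,f_k(s)\circ\phi_{0,s}\,\der B^k_s
\]
is adapted to the original filtration. By the It\^o--Wentzell formula,
\[
\der\tilde w_k=-Dq_k^2\,\tilde w_k\,\der t+\circ\,\der W_{\leq R}\cdot\nabla\tilde w_k+f_k\,\der B^k .
\]
The push-forward by a volume-preserving map commutes with the divergence. By the definition of $f_k$, we therefore have $-\sum_kq_k^2\tilde w_k=\nabla\cdot V$. In It\^o form, this gives
\[
\der\tilde w=\nabla\cdot(a\nabla\tilde w-Y)\,\der t+\der W_{\leq R}\cdot\nabla\tilde w+\sum_{k\in\K}f_k\,\der B^k .
\]

Let $w=u^{R'}-u^R$ and $z=w-\tilde w$. By \eqref{eq-uR}, the function $z$ solves the equation of Lemma \ref{lma-energy} with $z_0=0$, with $Y$ as in \eqref{eq-Y}, and with
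\[
h_k=X_k\cdot\nabla w+X_k\cdot(\nabla u^R-G)+(X_k\cdot G-f_k)\qquad(k\in\K).
\]
The last two terms contribute $o(1)$ to $\sum_k\tn{h_k}^2$, by \eqref{eq-step-basic} and \eqref{eq-fk}. For the first term, \eqref{eq-basic} and \eqref{eq-step-basic} give
\[
\sum_{k\in\K}\tn{X_k\cdot\nabla w}^2\leq C\|a_R-a_{R'}\|_{L^\infty}\tn{\nabla w}^2\leq C\eta^2+o(1).
\]
Lemma \ref{lma-energy} now yields \eqref{eq-step3}.
\end{proof}

\subsection{Convergence of the gradient}

\begin{thm}\label{thm-cascade}
Let $\varphi\in L^2(\M)$ and $F\in L^2([0,T]\times\M)$, and assume a multiscale scaling. Let $R^1,\dots,R^m$ have depths $\tau^1<\dots<\tau^m$. Then, for every bounded continuous function $\Psi$ on $[0,T]\times(T\M)^{\oplus m}$,
\begin{multline*}
\int_0^T\!\!\int_\M\Psi\big(t,x,\nabla u^{R^1},\dots,\nabla u^{R^m}\big)\,\der x\,\der t\\
\longrightarrow\int_0^T\!\!\int_\M\mathbf E\,\Psi\big(t,x,\mathsf M_{\tau^1}\nabla\bar u,\dots,\mathsf M_{\tau^m}\nabla\bar u\big)\,\der x\,\der t
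\end{multline*}
in probability. If $\kappa_\infty>0$ and $\tau^m=\log(1/\kappa_\infty)$, then $u^{R^m}$ may be replaced by $u$.
\end{thm}

\begin{proof}
The last assertion follows from the first, since $\tn{\nabla(u-u^{R^m})}\to0$ by \eqref{eq-basic} and \eqref{eq-depth}. For the first, it suffices to treat $\Psi$ that are uniformly Lipschitz in the vector variables, because such functions determine weak convergence. The gradients depend linearly on the data, with bounds that are uniform in $N$ by Lemma \ref{lma-energy}. We may therefore assume that the data are smooth.

\emph{Step 1: strong approximation by a product.} Fix a positive depth $\tau_*\geq\tau^m$. Take a partition $0=\tau_0<\dots<\tau_K=\tau_*$ that contains all the $\tau^i$, with steps $\eta_j=\tau_j-\tau_{j-1}\leq\eta$. Choose $R_j$ of depth $\tau_j$, using the given sequences where they are available. Write $\G_j=\G_{R_j}$, and let $H_j$ be the field of Section \ref{s-step} for the pair $(R_{j-1},R_j)$. Define
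\[
P_0=\nabla\bar u,\qquad P_j=(\Id+H_j)P_{j-1}.
\]
The field $P_j$ is $\G_j$-measurable. By Lemma \ref{lma-H}, for a fixed partition the moments $\E|P_j(t,x)|^4$ are bounded uniformly in $t$, $x$ and large $N$.

Let $\mathfrak e_j=\nabla u^{R_j}-P_j$. Then
\[
\mathfrak e_j=\mathfrak e_{j-1}+(H_j\mathfrak e_{j-1}+\mathfrak r_j),\qquad\mathfrak r_j=\nabla u^{R_j}-(\Id+H_j)\nabla u^{R_{j-1}} .
\]
The term in brackets has conditional mean zero given $\G_{j-1}$, so it is orthogonal to $\mathfrak e_{j-1}$. Lemma \ref{lma-H} and Proposition \ref{prop-step} give
\[
\tn{\mathfrak e_j}^2\leq\big(1+C\eta_j+o(1)\big)\tn{\mathfrak e_{j-1}}^2+C\eta_j^2+o(1).
\]
Moreover, $\tn{\mathfrak e_0}\to0$ by \eqref{eq-basic}, \eqref{eq-iso} and \eqref{eq-depth}. Since $\sum_j\eta_j=\tau_*$, we conclude that
\begin{equation}\label{eq-product}
\limsup_{N\to\infty}\,\max_j\,\tn{\nabla u^{R_j}-P_j}^2\leq C\eta,
\end{equation}
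with $C$ independent of the partition.

\emph{Step 2: the empirical distribution of the product.} Let $\Xi_j$ be independent centered Gaussian matrices with covariances $(1-e^{-\eta_j})\T$. Regard $\Psi$ as a function $\Psi_K(t,x,p_0,\dots,p_K)$, and define recursively
\[
\Psi_{j-1}(t,x,p_0,\dots,p_{j-1})=\mathbf E\,\Psi_j\big(t,x,p_0,\dots,p_{j-1},(\Id+\Xi_j)p_{j-1}\big).
\]
These functions are bounded, and Lipschitz in the vector variables. Put
\[
S_j(t)=\int_\M\Psi_j(t,x,P_0,\dots,P_j)\,\der x .
\]
Fix $t>0$. The second part of Lemma \ref{lma-H} gives $\E\Var(S_j(t)\,|\,\G_{j-1})\to0$. By the first part, the conditional law of $H_j(t,x)$ converges in Wasserstein distance to the law of $\Xi_j$, uniformly in $x$. Hence
\[
\E\big|\E[S_j(t)\,|\,\G_{j-1}]-S_{j-1}(t)\big|\to0 .
\]
Summing over $j$ and using dominated convergence in $t$, we obtain $\int_0^TS_K\,\der t\to\int_0^TS_0\,\der t$ in $L^1(\Omega)$.

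\emph{Step 3: refining the partition.} The quantity $\int_0^TS_0\,\der t$ is the claimed limit with each $\mathsf M_{\tau_j}$ replaced by $(\Id+\Xi_j)\cdots(\Id+\Xi_1)$. Since $1-e^{-\eta_j}=\eta_j+O(\eta_j^2)$, these products form an Euler scheme for \eqref{eq-M}. They converge in law to $\mathsf M$, jointly at the times $\tau^i$, as $\eta\to0$. Together with \eqref{eq-product}, this proves the theorem.
\end{proof}

\subsection{The log-normal law and refined similarity}

We now pass from the conditional expectations $u^R$ to quantities that are measured on $u$ itself. Let $S\M$ be the unit sphere bundle with its Liouville measure, normalized so that each fibre has mass one. Let $\mathsf A_r$ denote averaging over geodesic balls of radius $r$. For $(x,n)\in S\M$, put
\[
\varepsilon=\kappa|\nabla u|^2,\qquad\varepsilon_r=\mathsf A_r\varepsilon,\qquad\delta_ru(x,n)=u(\exp_x(rn))-u(x).
\]

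\begin{lma}\label{lma-fine}
Let $R$ and $R_*$ have depths $\tau\leq\tau_*$. Let $\mathcal L=\mathcal L_N$ be linear maps from $H^1(\M)$ to an $L^2$ space, with $\|\mathcal Lf\|\leq C\min(\|\nabla f\|,R\|f\|)$. Then $\tn{\mathcal L(u^{R_*}-u^R)}\to0$.
\end{lma}

\begin{proof}
If $\tau=\tau_*$, this follows from \eqref{eq-basic}. Otherwise, we may assume by density that the data are smooth. Partition $[\tau,\tau_*]$ with mesh $\eta$, with $R_0=R$ and $R_K=R_*$. Let $\tilde w_j$ be the correctors of Proposition \ref{prop-step}. By \eqref{eq-step1}, we have $\tn{\mathcal L\tilde w_j}^2\leq C\omega\to0$. The remainders $u^{R_j}-u^{R_{j-1}}-\tilde w_j$ are martingale differences in $j$. By \eqref{eq-step3}, the gradient of their sum has squared norm at most $C\eta+o(1)$. Now let $\eta\to0$.
\end{proof}

\begin{thm}\label{thm-K62}
Let $\varphi\in L^2(\M)$ and $F\in L^2([0,T]\times\M)$, and assume a multiscale scaling with $\kappa_\infty>0$. Let $r^1,\dots,r^m$ be lengths of depths $\tau^1<\dots<\tau^m$. Then the empirical distribution of
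\[
\Big(t,\,x,\,n,\,\big(\varepsilon_{r^i},\ \delta_{r^i}u/r^i\big)_{i\leq m}\Big)
\]
over $[0,T]\times S\M$ converges weakly, in probability, to the distribution of
\[
\Big(t,\,x,\,n,\,\big(|\nabla\bar u|^2\mathcal E_{\tau^i},\ e^{\tau^i/2}\,|\nabla\bar u|\,\mathcal E_{\tau^i}^{1/2}\;n\cdot\mathsf n_{\tau^i}\big)_{i\leq m}\Big).
\]
Here $\mathcal E$ and $\mathsf n$ are the independent processes of Lemma \ref{lma-polar}, with $p=\nabla\bar u(t,x)$, and the entries indexed by $i$ are zero where $\nabla\bar u=0$. If $\tau^m=\log(1/\kappa_\infty)$, then $\varepsilon_{r^m}$ may be replaced by the pointwise dissipation $\varepsilon$.
\end{thm}

The theorem contains the three parts of the Kolmogorov--Obukhov picture. Wherever $\nabla\bar u\neq0$, the dissipation is log-normal as in \eqref{eq-intro-main}. The multipliers $\varepsilon_{r^{i+1}}/\varepsilon_{r^i}$ are asymptotically independent. Finally, the normalized increment $\delta_ru/(r\sqrt{e^\tau\varepsilon_r})$ converges to $n\cdot\mathsf n_\tau$, which is independent of the dissipation at all scales.

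\begin{proof}
Let $r=1/R$ have depth $\tau$. By Theorem \ref{thm-cascade} and Lemma \ref{lma-polar}, it suffices to prove
\begin{gather}
\tn{r^{-1}\delta_ru-n\cdot\nabla u^R}\to0,\label{eq-incr}\\
\E\int_0^T\big\|\varepsilon_r-e^{-\tau}|\nabla u^R|^2\big\|_{L^1}\,\der t\to0,\label{eq-diss}
\end{gather}
where the first norm is taken over $S\M$. The geodesic flow preserves the Liouville measure, so
\[
\|\delta_rf\|\leq\min\big(r\|\nabla f\|,\,2\|f\|\big),\qquad\|\delta_rf-r\,n\cdot\nabla f\|\leq r^2\|\nabla^2f\| .
\]
The operators $\mathsf A_r$ are bounded on $L^1$, uniformly in small $r$. By density, we may therefore assume that the data are smooth. Let $R_*$ have depth $\tau_*=\log(1/\kappa_\infty)$, so that $\tn{\nabla(u-u^{R_*})}\to0$. Let $\hat u$ and $G$ correspond to $R$ and $D=e^{-\tau}$. Then $\tn{\nabla u^R-G}\to0$, and $r\tn{\nabla G}\to0$ by Lemma \ref{lma-slow}.

To prove \eqref{eq-incr}, write
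\[
u=(u-u^{R_*})+(u^{R_*}-u^R)+(u^R-\hat u)+\hat u .
\]
The first and third terms have vanishing gradients. The second is controlled by Lemma \ref{lma-fine} with $\mathcal L=r^{-1}\delta_r$. For the last term, $\tn{r^{-1}\delta_r\hat u-n\cdot G}\leq r\tn{\nabla G}\to0$.

To prove \eqref{eq-diss}, use the products $P_j$ from the proof of Theorem \ref{thm-cascade}, for a partition of $[0,\tau_*]$ with $R_i=R$. Fix $j>i$, $t>0$ and a point $x_0$. Let $\psi$ be the indicator of $B(x_0,r)$ divided by its volume, so that $\|\psi\|^2\leq Cr^{-d}$. Apply the second part of Lemma \ref{lma-H} to $\Phi=\psi\,|(\Id+H_j)P_{j-1}|^2$, and use the fourth moment bound. This gives
\[
\E\Var\big(\mathsf A_r|P_j|^2(t,x_0)\,\big|\,\G_{j-1}\big)\leq C_K\,\omega\,(R_{j-1}r)^{-d}\leq C_K\,\omega\to0 .
\]
Since $\sum_l\T_{la,lb}=\delta_{ab}$, the first part of the lemma gives
\[
\E\big[|P_j|^2\,\big|\,\G_{j-1}\big]=\big(2-e^{-\eta_j}+o(1)\big)|P_{j-1}|^2 .
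\]
We iterate from $j=K$ down to $j=i+1$ and use dominated convergence in $t$. We obtain
\[
\mathsf A_r|P_K|^2-\prod_{j>i}(2-e^{-\eta_j})\,\mathsf A_r|P_i|^2\to0\qquad\text{in }L^1(\Omega\times[0,T]\times\M).
\]
The product equals $e^{\tau_*-\tau}+O(\eta)$, and $\kappa_Ne^{\tau_*}\to1$. Using \eqref{eq-product} and letting $\eta\to0$, we find that $\varepsilon_r-e^{-\tau}\mathsf A_r|\nabla u^R|^2\to0$ in the same space. It remains to remove $\mathsf A_r$. For this we replace $\nabla u^R$ by $G$, and note that
\[
\big\|\mathsf A_r|G|^2-|G|^2\big\|_{L^1}\leq Cr\big\|\nabla|G|^2\big\|_{L^1}\leq Cr\|G\|\,\|\nabla G\| .\qedhere
\]
\end{proof}

The theorem extends to active scalars. Let $\mathcal U$ be a linear map from functions to divergence-free vector fields that is bounded on $L^2$ and on $L^\infty$. On a surface, the choice $\mathcal U=\nabla^\perp\Delta^{-1}$ gives the Navier--Stokes equations in vorticity form, and $\varepsilon$ is then the enstrophy dissipation.

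We will use the maximum principle $\|u_t\|_{L^\infty}\leq\|\varphi\|_{L^\infty}$. It holds when $F=0$ or $F=-u\,\mathcal Uu$, because It\^o's formula shows that $\int_\M h(u_t)$ is non-increasing for convex $h$ with bounded second derivative.

\begin{cor}\label{cor-NS}
Let $\varphi\in L^\infty(\M)$, and assume a multiscale scaling with $\kappa_\infty>0$. Let $u$ be an adapted solution of \eqref{eq-spde} with $F=-u\,\mathcal Uu$, and let $\bar u$ solve \eqref{eq-heat} with $F=-\bar u\,\mathcal U\bar u$. Then the conclusion of Theorem \ref{thm-K62} holds for $u$ and $\bar u$.
\end{cor}

\begin{proof}
Let $v$ solve the linear equation \eqref{eq-spde} with the deterministic forcing $\bar F=-\bar u\,\mathcal U\bar u$. Theorem \ref{thm-K62} applies to $v$, with the same limit $\bar u$. It therefore suffices to show that $\tn{\nabla(u-v)}\to0$.

First we check that $\tn{v-\bar u}\to0$. Let $R$ have depth $0$, and let $R_*$ have depth $\log(1/\kappa_\infty)$. The functions $v$, $v^{R_*}$, $v^R$ and $\bar u$ all have the same spatial mean. By \eqref{eq-basic} and the Poincar\'e inequality, $v-v^{R_*}$ and $v^R-\bar u$ tend to zero. So does $v^{R_*}-v^R$, by Lemma \ref{lma-fine} applied to the map $\mathcal L$ that subtracts the mean.

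By the maximum principle, $\|u\,\mathcal Uu-\bar u\,\mathcal U\bar u\|\leq C\|u-\bar u\|$. Lemma \ref{lma-energy}, applied to $z=u-v$ on $[0,t]$, gives
\[
\E\|z_t\|^2+\E\int_0^t\|\nabla z\|^2\,\der s\leq C\,\E\int_0^t\big(\|z\|^2+\|v-\bar u\|^2\big)\,\der s .
\]
Gronwall's lemma completes the proof.
\end{proof}

\subsection{Vanishing molecular diffusivity}

When $\kappa_\infty=0$, the gradient of $u$ need not be bounded in $L^2$. The cascade is then seen in the filtered field $e^{r^2\Delta}u$.

\begin{thm}\label{thm-inertial}
Let $\varphi\in L^\infty(\M)$ and $F=0$, and assume a multiscale scaling with $\kappa_\infty=0$. Let $r=1/R$ have depth $\tau$, and suppose that $\liminf_ND_N(R^{1+2/d})>0$. Then
\[
\tn{\nabla e^{r^2\Delta}u-\nabla u^R}\to0 .
\]
In particular, consider the Kraichnan model with $\xi\to0$ and with $\kappa\to0$ at any rate, and let $r=e^{-\tau/\xi}$ with $\tau>0$. Then the empirical distribution of $r^\xi|\nabla e^{r^2\Delta}u|^2$ converges in probability to that of $|\nabla\bar u|^2\mathcal E_\tau$, jointly for any finite number of values of $\tau$.
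\end{thm}

\begin{proof}
Choose $\tau_*>\tau$ with $e^{-\tau_*}<\liminf_N D_N(R^{1+2/d})$, and choose $R_*$ with $D_N(R_*)=e^{-\tau_*}$. Then $R_*\geq R^{1+2/d}$ for large $N$.

Lemma \ref{lma-fine} with $\mathcal L=\nabla e^{r^2\Delta}$ gives $\tn{\nabla e^{r^2\Delta}(u^{R_*}-u^R)}\to0$. We also have $\tn{\nabla(e^{r^2\Delta}-1)u^R}\to0$. For smooth data, this follows from \eqref{eq-hat-close}, Lemma \ref{lma-slow} and the bound $\|\nabla(e^{r^2\Delta}-1)\hat u\|\leq r\|\Delta\hat u\|$. For general data it follows by density.

It remains to estimate $u-u^{R_*}$. We use a conditional version of the duality estimate of \cite{FGL,Hua}. Let $\phi_s=\phi_{0,s}$ be the flow of $-W_{\leq R_*}$. By the It\^o--Wentzell formula \cite{Kry}, the function $U_s=u_s\circ\phi_s$ satisfies
\[
\der U=\nabla\cdot\big((\phi_s^*a_{R_*})\nabla U\big)\,\der s+\sum_{q_k>R_*}(\phi_s^*X_k)\cdot\nabla U\,\der B^k .
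\]
Conditionally on $\G_{R_*}$, the coefficients of this equation are deterministic.

Fix $t$ and $\psi\in L^2(\M)$. Let $\Psi$ solve the backward equation
\[
\partial_s\Psi+\nabla\cdot\big((\phi_s^*a_{R_*})\nabla\Psi\big)=0,\qquad\Psi_t=\psi\circ\phi_t,
\]
and put $\psi_s=\Psi_s\circ\phi_s^{-1}$. The energy identity gives $2\int_0^t(a_{R_*}\nabla\psi_s,\nabla\psi_s)\,\der s\leq\|\psi\|^2$. Moreover,
\[
\der(U_s,\Psi_s)=-\sum_{q_k>R_*}(u_s\nabla\psi_s,X_k)\,\der B_s^k .
\]
Bessel's inequality and the maximum principle now yield
\[
\Var\big((u_t,\psi)\,\big|\,\G_{R_*}\big)\leq\Theta(R_*)^2\|\varphi\|^2_{L^\infty}\int_0^t\|\nabla\psi_s\|^2\,\der s\leq C\omega R_*^{-d}\|\psi\|^2 .
\]
We sum this bound over the eigenfunctions of the Laplace--Beltrami operator and use Weyl's law:
\[
\E\big\|\nabla e^{r^2\Delta}(u_t-u_t^{R_*})\big\|^2\leq C\omega R_*^{-d}\operatorname{Tr}\big(-\Delta e^{2r^2\Delta}\big)\leq C\omega R_*^{-d}R^{d+2}\leq C\omega .
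\]
This tends to zero, which proves the first assertion.

For the Kraichnan model, $r^\xi=e^{-\tau}$ and $D_N(R^{1+2/d})\to e^{-(1+2/d)\tau}>0$. The second assertion therefore follows from the first, Theorem \ref{thm-cascade} and Lemma \ref{lma-polar}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABK} S. Armstrong, A. Bou-Rabee and T. Kuusi, Superdiffusive central limit theorem for a Brownian particle in a critically-correlated incompressible random drift, arXiv:2404.01115.

\bibitem{AV} S. Armstrong and V. Vicol, Anomalous diffusion by fractal homogenization, \emph{Ann. PDE} 11 (2025).

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{BGK} D. Bernard, K. Gaw\c{e}dzki and A. Kupiainen, Anomalous scaling in the $N$-point functions of a passive scalar, \emph{Phys. Rev. E} 54 (1996).

\bibitem{CSZ} F. Caravenna, R. Sun and N. Zygouras, Universality in marginally relevant disordered systems, \emph{Ann. Appl. Probab.} 27 (2017).

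\bibitem{CMOW} G. Chatzigeorgiou, P. Morfe, F. Otto and L. Wang, The Gaussian free-field as a stream function: asymptotics of effective diffusivity in infra-red cut-off, arXiv:2212.14244.

\bibitem{CF} M. Chertkov and G. Falkovich, Anomalous scaling exponents of a white-advected passive scalar, \emph{Phys. Rev. Lett.} 76 (1996).

\bibitem{DG} A. Dunlap and Y. Gu, A forward-backward SDE from the 2D nonlinear stochastic heat equation, \emph{Ann. Probab.} 50 (2022).

\bibitem{FGL} F. Flandoli, L. Galeati and D. Luo, Quantitative convergence rates for scaling limit of SPDEs with transport noise, \emph{J. Differential Equations} 394 (2024).

\bibitem{FL} F. Flandoli and D. Luo, Convergence of transport noise to Ornstein--Uhlenbeck for 2D Euler equations under the enstrophy measure, \emph{Ann. Probab.} 48 (2020).

\bibitem{Gal} L. Galeati, On the convergence of stochastic transport equations to a deterministic parabolic one, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020).

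\bibitem{GGM} L. Galeati, F. Grotto and M. Maurelli, Anomalous regularization in Kraichnan's passive scalar model, arXiv:2407.16668.

\bibitem{GL} L. Galeati and D. Luo, LDP and CLT for SPDEs with transport noise, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 12 (2024).

\bibitem{GK} K. Gaw\c{e}dzki and A. Kupiainen, Anomalous scaling of the passive scalar, \emph{Phys. Rev. Lett.} 75 (1995).

\bibitem{Hua} W. Huang, Scaling limits of stochastic transport equations on manifolds, arXiv:2308.15350.

\bibitem{Kol} A. N. Kolmogorov, A refinement of previous hypotheses concerning the local structure of turbulence in a viscous incompressible fluid at high Reynolds number, \emph{J. Fluid Mech.} 13 (1962).

\bibitem{Kra} R. H. Kraichnan, Small-scale structure of a scalar field convected by turbulence, \emph{Phys. Fluids} 11 (1968).

\bibitem{Kry} N. V. Krylov, On the It\^o--Wentzell formula for distribution-valued processes and related topics, \emph{Probab. Theory Related Fields} 150 (2011).

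\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{LJR} Y. Le Jan and O. Raimond, Integration of Brownian vector fields, \emph{Ann. Probab.} 30 (2002).

\bibitem{MOW} P. Morfe, F. Otto and C. Wagner, A critical drift-diffusion equation: intermittent behavior via geometric Brownian motions on $SL(n)$, preprint, 2025.

\bibitem{Obu} A. M. Obukhov, Some specific features of atmospheric turbulence, \emph{J. Fluid Mech.} 13 (1962).

\bibitem{Row} K. Rowan, On anomalous diffusion in the Kraichnan model and correlated-in-time variants, \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem{RL} B. L. Rozovsky and S. V. Lototsky, \emph{Stochastic Evolution Systems}, 2nd ed., Springer, 2018.

\end{thebibliography}
\end{document}
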